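\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{\vspace{-1.2cm} Hadamard squares and the log-rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
Let $M$ be an $m\times n$ sign matrix of rank $r$, and let $\Pi$ be the orthogonal projection onto its row space. We prove that if the Hadamard square $\Pi\circ\Pi$ has norm at most $\kappa/n$ as a quadratic form on vectors of sum zero, where $\kappa\geq1$, then $M$ has at most
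$$2^{O(\kappa\log^2 r)}$$
distinct rows. This establishes the log-rank conjecture for all matrices with $\kappa\leq\polylog(r)$. We also show that the conjecture is unstable. There are sign matrices that agree with a matrix of rank $r$ in $99\%$ of their entries, but in which every submatrix on a $2^{-T}$ fraction of the rows and columns is nearly balanced, with $T=2^{\Omega(\sqrt{\log r})}$. One can keep $T$ superpolylogarithmic with only an $r^{-1/(\log\log r)^3}$ fraction of exceptional entries. The general conjecture remains open.
\end{abstract}

\section{Introduction}

A \emph{sign matrix} is a matrix with entries in $\{-1,1\}$. Lov\'asz and Saks \cite{LS} conjectured that the deterministic communication complexity $D(M)$ of a sign matrix $M$ of real rank $r$ is at most $\polylog(r)$. By a theorem of Nisan and Wigderson \cite{NW}, it is equivalent to ask that every such matrix has a constant submatrix on a $2^{-\polylog(r)}$ fraction of its rows and columns.

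Lovett \cite{Lovett} proved $D(M)=O(\sqrt r\log r)$, and Sudakov and Tomon \cite{ST} removed the logarithm by a discrepancy argument. An improvement of the exponent $1/2$ has recently been reported in \cite{MCM}. The strongest separation known is $D(M)=\Omega(\log^2 r)$, due to Pabbaraju \cite{Pab}, who sharpened the bound of G\"o\"os, Pitassi, and Watson \cite{GPW}. For general integer matrices one cannot expect much more than the square-root bound, see Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST}. A proof of the conjecture therefore has to exploit the identity $M\circ M=J$, where $\circ$ is the entrywise product and $J$ is the all-1 matrix.

This paper is about what can be extracted from that identity. We do not settle the conjecture, and we improve neither of the general bounds on $D(M)$. We prove the conjecture under a spectral hypothesis, and we show that it becomes false if the identity is allowed to fail on a very small set of entries.

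Given an $m\times n$ real matrix $M$, let $\Pi\in\R^{n\times n}$ be the orthogonal projection onto its row space. Let $\kappa(M)$ be the smallest number $\kappa\geq1$ such that
$$g^T(\Pi\circ\Pi)g\leq \frac{\kappa}{n}\, g^Tg\qquad\text{for every }g\in\R^n\text{ with }\sum_j g_j=0.$$
Thus $\kappa(M)$ measures how far the products of pairs of basis vectors of the row space are from being uncorrelated.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ with the following property. If $M\in\{-1,1\}^{m\times n}$ has rank $r\geq2$ and $\kappa=\kappa(M)$, then $M$ has at most $2^{c\kappa\log^2r}$ distinct rows. Consequently, $M$ has a constant submatrix with at least $m/2^{c\kappa\log^2r}$ rows and at least $n/2$ columns, and
$$D(M)=O(\kappa\log^2r).$$
\end{theorem}

No composed or group structure is assumed here. One may also repeat columns, or transpose $M$, before computing $\kappa$, and still obtain the bound on $D(M)$. The bound on the number of rows has the right dependence on $\kappa$: the $2^r\times r$ matrix of all sign vectors has $\kappa=r$. The hypothesis on the entries is essential as well. The integer matrix $(x^Ty)_{x,y\in\{-1,1\}^r}$ has $\kappa=2$, but each of its constant submatrices has at most a $2^{-r/2}$ fraction of the rows or of the columns.

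The parameter $\kappa$ has a familiar meaning for XOR functions, that is, for matrices $M_{x,y}=f(x+y)$ with $f:\F_2^d\to\{-1,1\}$. The rank of $M$ is the size of the Fourier support $S$ of $f$, and $|S\cap(S+\gamma)|$ is the \emph{folding number} of a direction $\gamma\neq0$. A natural approach to the conjecture for these matrices is to query a direction with a large folding number, see Mande and Sanyal \cite{MS}. Hatami, Hosseini, Lovett, and Ostuni \cite{HHLO} and Tarannikov \cite{Tar} showed that the largest folding number can be polynomially smaller than $|S|$. Theorem \ref{thm:main} implies that functions in which all folding numbers are polylogarithmic are never counterexamples.

\begin{corollary}\label{cor:xor}
Let $f:\F_2^d\to\{-1,1\}$ have Fourier support $S$, where $|S|\geq2$, and let $K=\max_{\gamma\neq0}|S\cap(S+\gamma)|$. Then $S$ spans a space of dimension $O(K\log^2|S|)$. In particular, $f$ is determined by this many parities.
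\end{corollary}

For comparison, the general bound on this dimension due to Sanyal \cite{Sanyal} is $O(\sqrt{|S|}\log|S|)$, and Zhang \cite{Zhang} proved the conjecture for XOR functions of $\F_2$-degree $O(\log\log|S|)$.

Our second result concerns sign matrices that are merely close to having low rank. Such a matrix need not have a large constant submatrix, but one might expect it to have a large submatrix with a noticeable bias. This is false.

\begin{theorem}\label{thm:unstable}
There is a constant $C>0$ with the following property. For all integers $T\geq2$ and $1\leq k\leq T$, there are a square sign matrix $B$ and an integer matrix $L$ of the same size such that
\begin{enumerate}
\item[(i)] $\rank(L)\leq 2^{Ck\log^2T}$;
\item[(ii)] $B$ and $L$ differ in at most an $e^{-k}$ fraction of the entries;
\item[(iii)] in every submatrix of $B$ with at least a $2^{-T}$ fraction of the rows and of the columns, the average of the entries lies in $[-e^{-k},e^{-k}]$.
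\end{enumerate}
Moreover, $B$ can be taken to be an XOR function.
\end{theorem}

Write $r$ for the bound in (i). For fixed $k$, we get $T=2^{\Omega(\sqrt{\log r})}$. So an argument that tolerates a small constant fraction of exceptional entries cannot prove a better bound than this. At the other extreme, for large $r$ we can take $k=\lceil\log r/(\log\log r)^3\rceil$ and $T=(\log r)^{\Theta(\sqrt{\log\log r})}$. Then the fraction of exceptional entries is at most $r^{-1/(\log\log r)^3}$, and $T$ is still superpolylogarithmic. This fraction cannot be lowered to $1/(16r^2)$ without refuting the log-rank conjecture itself, see Proposition \ref{prop:threshold}.

To prove Theorem \ref{thm:main}, we show that a fixed row gives a well-conditioned system of quadratic equations satisfied by all rows. Iterating these equations shows that the tensor powers of the rows gain almost no entropy beyond order $O(\kappa\log r)$. The iteration is inspired by the long chain derivations of Kothari and Manohar \cite{KM} for locally correctable codes with three queries. A weaker form of Corollary \ref{cor:xor}, with a worse dependence on $K$, can also be derived from the bound of Alrabiah and Guruswami \cite{AG} for such codes. Tensor powers of the rows appear in connection with the log-rank conjecture in the work of Barak, Kothari, and Steurer \cite{BKS}.

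The matrix in Theorem \ref{thm:unstable} is a variant of the tribes function \cite{BL}, built from set disjointness under a product distribution \cite{BFS}. The approximation is a truncated inclusion--exclusion, in the spirit of the polynomial approximations of shallow circuits \cite{ABFR}. The use of such functions against dense sources goes back to resilient functions and two-source extractors \cite{AL,CZ}. The notion of approximation differs from the entrywise one refuted by Chattopadhyay, Mande, and Sherif \cite{CMS}, whose example has large constant submatrices.

\section{Hadamard squares}

This section derives the equations satisfied by the rows and collects two simple facts about them. Throughout, $\log$ denotes the logarithm to base 2.

For $a,b\in\R^n$, write $ab$ for the entrywise product, $\E a=\frac1n\sum_ja_j$, and $\langle a,b\rangle=\E(ab)$. All norms come from this inner product and the induced inner products on tensor powers. In particular, sign vectors have norm 1.

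Fix $M\in\{-1,1\}^{m\times n}$ of rank $r\geq2$. Let $W\subset\R^n$ be its row space, and let $K=\lceil\kappa(M)\rceil$. For $g\in\R^n$, define $\tau_g\in W\otimes W$ by
$$\langle\tau_g,a\otimes b\rangle=\E(gab)\qquad\text{for all }a,b\in W.$$

\begin{claim}\label{claim:tau}
We have $\|\tau_g\|^2=g^T(\Pi\circ\Pi)g$. Hence, if $\E g=0$, then $\|\tau_g\|^2\leq K\|g\|^2$.
\end{claim}

\begin{proof}
Let $e_1,\dots,e_r$ be an orthonormal basis of $W$. Then $\Pi_{j,k}=\frac1n\sum_ie_i(j)e_i(k)$, so
$$\|\tau_g\|^2=\sum_{i,i'}\big(\E(ge_ie_{i'})\big)^2=\frac1{n^2}\sum_{j,k}g_jg_k\Big(\sum_ie_i(j)e_i(k)\Big)^2=g^T(\Pi\circ\Pi)g.$$
The second statement follows from $\|g\|^2=g^Tg/n$.
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{thm:main} where the identity $M\circ M=J$ is used, apart from the rows having norm 1.

\begin{lemma}\label{lemma:chain}
Let $x\in W$ be a sign vector, and let $H$ be the orthogonal complement of $x$ in $W$. For every $j\geq1$, there is a linear map $A_j:H^{\otimes(j+1)}\to H$ of operator norm at most $(K/4)^{j/2}$ with the following property. If $u\in W$ is a sign vector and $u=sx+w$ with $s\in\R$ and $w\in H$, then
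$$s^jw=A_j\big(w^{\otimes(j+1)}\big).$$
\end{lemma}

\begin{proof}
For $e\in H$, the vector $g=xe$ satisfies $\E g=\langle x,e\rangle=0$ and $\|g\|=\|e\|$. Define $A_1$ through its adjoint, by letting $A_1^*e$ be the orthogonal projection of $-\frac12\tau_{xe}$ onto $H\otimes H$. By Claim \ref{claim:tau}, the norm of $A_1$ is at most $\sqrt K/2$.

Since $u^2=x^2=\one$, we have $s^2\one+2sxw+w^2=\one$. Take the inner product of both sides with $xe$. The constant vectors contribute nothing, and we get
$$s\langle w,e\rangle=-\tfrac12\E(xew^2)=\langle A_1(w\otimes w),e\rangle.$$
This holds for every $e\in H$, so $sw=A_1(w\otimes w)$.

Now define $A_{j+1}=A_1\circ(\mathrm{id}_H\otimes A_j)$, where $\circ$ denotes composition in this formula. Its norm is at most $(K/4)^{(j+1)/2}$, and by induction
$$s^{j+1}w=A_1(w\otimes s^jw)=A_1\big(w\otimes A_j(w^{\otimes(j+1)})\big)=A_{j+1}\big(w^{\otimes(j+2)}\big).\qedhere$$
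\end{proof}

The case $j=1$ already shows that different rows are far apart.

\begin{claim}\label{claim:far}
If $x,u\in W$ are sign vectors and $u\neq\pm x$, then $\langle x,u\rangle^2\leq e^{-1/K}$.
\end{claim}

\begin{proof}
Write $u=sx+w$ as above, so $s=\langle x,u\rangle$, $w\neq0$, and $\|w\|^2=1-s^2$. Lemma \ref{lemma:chain} gives $|s|\,\|w\|\leq\frac{\sqrt K}2\|w\|^2$. Therefore $s^2\leq\frac K4(1-s^2)$, that is, $s^2\leq(1+4/K)^{-1}$. It remains to note that $e^{1/K}\leq1+4/K$ for $K\geq1$.
\end{proof}

The norm of $A_j$ may grow exponentially in $j$. We compensate for this by symmetrizing. Let $\Sym$ denote the average over all permutations of the factors of a tensor.

\begin{claim}\label{claim:sym}
Let $x$ and $H$ be as in Lemma \ref{lemma:chain}. If $\tau\in H^{\otimes d}$ and $\ell\geq d$, then
$$\big\|\Sym\big(\tau\otimes x^{\otimes(\ell-d)}\big)\big\|^2\leq\|\tau\|^2\Big/\binom{\ell}{d}.$$
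\end{claim}

\begin{proof}
Group the permutations according to the set $I\subset[\ell]$ of the $d$ positions to which they move the factors of $\tau$. Let $z_I$ be the average over one group. Then $\|z_I\|\leq\|\tau\|$, and the symmetrized tensor is the average of the $\binom\ell d$ tensors $z_I$. These are pairwise orthogonal. Indeed, if $i\in I\setminus I'$, then the $i$-th factor of $z_I$ lies in $H$, while that of $z_{I'}$ is $x$.
\end{proof}

\section{Low rank matrices}

We now count the rows of $M$. Let $X$ be a set that contains exactly one of $u$ and $-u$ for every row $u$ of $M$, and nothing else. Put $N=|X|$. For $x\in X$, let $\pi_x$ be the orthogonal projection of $W$ onto the line spanned by $x$. For $\ell\geq1$, consider the operator
$$\rho_\ell=\frac1N\sum_{x\in X}\pi_x^{\otimes\ell}$$
on $W^{\otimes\ell}$. It is positive semidefinite and has trace 1. Its range is the span $Q_\ell$ of the tensors $x^{\otimes\ell}$, $x\in X$. Let $P_\ell$ be the orthogonal projection onto $Q_\ell$. Finally, set
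$$j=\lceil\log_4(4r)\rceil\qquad\text{and}\qquad\ell_0=K(j+1).$$

Our first lemma says that for $\ell\geq\ell_0$, there is essentially only one way to extend $x^{\otimes(\ell-1)}$ to an element of $Q_\ell$.

\begin{lemma}\label{lemma:trace}
If $\ell\geq\ell_0$, then $\tr\big(P_\ell(\mathrm{id}_W\otimes\rho_{\ell-1})\big)\leq1+\frac1{4K}$.
\end{lemma}

\begin{proof}
Fix $x\in X$, and let $H$ and $A_j$ be given by Lemma \ref{lemma:chain}. For a unit vector $e\in H$, define
$$z=\Sym\big(A_j^*e\otimes x^{\otimes(\ell-1-j)}\big)\in W^{\otimes\ell}.$$
If $u=sx+w\in X$ with $w\in H$, then
$$\langle z,u^{\otimes\ell}\rangle=s^{\ell-1-j}\big\langle e,A_j(w^{\otimes(j+1)})\big\rangle=s^{\ell-1}\langle e,w\rangle=\big\langle e\otimes x^{\otimes(\ell-1)},u^{\otimes\ell}\big\rangle.$$
So $z$ and $e\otimes x^{\otimes(\ell-1)}$ have the same projection onto $Q_\ell$. We have $\binom{\ell}{j+1}\geq(\frac{\ell}{j+1})^{j+1}\geq K^{j+1}$, and thus Claim \ref{claim:sym} gives
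$$\big\|P_\ell\big(e\otimes x^{\otimes(\ell-1)}\big)\big\|^2\leq\|z\|^2\leq\frac{(K/4)^j}{K^{j+1}}\leq\frac1{4rK}.$$
Sum this over an orthonormal basis of $H$, and add $\|P_\ell x^{\otimes\ell}\|^2=1$. The result is
$$\tr\big(P_\ell(\mathrm{id}_W\otimes\pi_x^{\otimes(\ell-1)})\big)\leq1+\frac1{4K}.$$
Averaging over $x\in X$ completes the proof.
\end{proof}

Let $h_\ell=-\tr(\rho_\ell\ln\rho_\ell)$ be the entropy of the eigenvalues of $\rho_\ell$. The following inequality is standard in quantum information theory. We include its short proof.

\begin{lemma}\label{lemma:entropy}
If $\ell\geq2$, then $h_\ell-h_{\ell-1}\leq\ln\tr\big(P_\ell(\mathrm{id}_W\otimes\rho_{\ell-1})\big)$.
\end{lemma}

\begin{proof}
The operator $\sigma=\mathrm{id}_W\otimes\rho_{\ell-1}$ is positive definite on $W\otimes Q_{\ell-1}$, and this space contains $Q_\ell$. On it, $\ln\sigma=\mathrm{id}_W\otimes\ln\rho_{\ell-1}$. Hence
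$$\tr(\rho_\ell\ln\sigma)=\frac1N\sum_{x\in X}\big\langle x^{\otimes(\ell-1)},(\ln\rho_{\ell-1})x^{\otimes(\ell-1)}\big\rangle=-h_{\ell-1}.$$
Let $(z_i)$ be an orthonormal basis of $Q_\ell$ consisting of eigenvectors of $\rho_\ell$, with eigenvalues $p_i>0$. Expanding $z_i$ in an eigenbasis of $\sigma$ and using the concavity of the logarithm, we see that $\langle z_i,(\ln\sigma)z_i\rangle\leq\ln\langle z_i,\sigma z_i\rangle$. A second application of concavity gives
$$h_\ell-h_{\ell-1}\leq\sum_ip_i\ln\frac{\langle z_i,\sigma z_i\rangle}{p_i}\leq\ln\sum_i\langle z_i,\sigma z_i\rangle=\ln\tr(P_\ell\sigma).\qedhere$$
\end{proof}

The two lemmas show that the entropy grows slowly after step $\ell_0$. By Claim \ref{claim:far}, it nevertheless has to get close to $\ln N$ soon.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell=\ell_0+\lceil K\ln N\rceil$. As $\rho_{\ell_0}$ acts on a space of dimension $r^{\ell_0}$, we have $h_{\ell_0}\leq\ell_0\ln r$. By Lemmas \ref{lemma:trace} and \ref{lemma:entropy},
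$$h_\ell\leq\ell_0\ln r+\frac{\ell-\ell_0}{4K}\leq\ell_0\ln r+\frac{\ln N+1}4.$$
By Claim \ref{claim:far},
$$\tr(\rho_\ell^2)=\frac1{N^2}\sum_{x,u\in X}\langle x,u\rangle^{2\ell}\leq\frac1N+e^{-\ell/K}\leq\frac2N.$$
Concavity of the logarithm gives $h_\ell\geq-\ln\tr(\rho_\ell^2)\geq\ln N-\ln2$. Comparing the two bounds on $h_\ell$, we obtain
$$\ln N\leq\tfrac43(\ell_0\ln r+1)=O(\kappa\log^2r).$$
The matrix $M$ has at most $2N$ distinct rows, which proves the first statement.

The most frequent row occurs at least $m/(2N)$ times, and it takes one of its two values in at least $n/2$ columns. This gives the constant submatrix. For the protocol, the row player names her row among the distinct rows, and the column player announces the entry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:xor}]
Let $M_{x,y}=f(x+y)$. The characters $\chi_\alpha$, $\alpha\in S$, form an orthonormal basis of the row space of $M$. If $\E g=0$, then by Parseval's identity
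$$\|\tau_g\|^2=\sum_{\alpha,\beta\in S}\widehat g(\alpha+\beta)^2=\sum_{\gamma\neq0}|S\cap(S+\gamma)|\,\widehat g(\gamma)^2\leq K\|g\|^2.$$
So $\kappa(M)\leq K$ by Claim \ref{claim:tau}. The rows indexed by $x$ and $x'$ are equal if and only if $\alpha\cdot(x+x')=0$ for every $\alpha\in S$. Hence $M$ has exactly $2^{\dim\mathrm{span}(S)}$ distinct rows, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Almost Boolean matrices}

In this section we prove Theorem \ref{thm:unstable}, and the letters $m$ and $n$ now denote parameters of the construction. Let $q$ be the smallest power of two with $q\geq16T^2$, and set
$$m=\lceil3q\ln q\rceil,\qquad p=\Big(1-\frac1q\Big)^m,\qquad n=\Big\lceil\frac{2k}p\Big\rceil.$$
Using $q\geq64$ and $k\leq T$, one checks that
\begin{equation}\label{eq:parameters}
8q\leq m\leq4q\ln q\leq q^2,\qquad q^{-4}\leq p\leq q^{-3},\qquad 2k\leq np\leq3k,\qquad n\leq q^5.
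\end{equation}
The rows and columns are indexed by $\Omega=([q]^m)^n$. We view an element of $\Omega$ as $n$ blocks of $m$ positions each. For $x,y\in\Omega$, let $S_i(x,y)$ be the number of positions in block $i$ at which $x$ and $y$ agree. Let $Z(x,y)$ be the number of blocks $i$ with $S_i(x,y)=0$, and define
$$B_{x,y}=(-1)^{Z(x,y)}.$$
If $[q]$ is identified with $\F_2^{\log q}$, then $B_{x,y}$ depends only on $x+y$. For fixed $x$ and uniformly random $y$, the events $S_i=0$ are independent, and each has probability $p$.

First, we show that all large submatrices of $B$ are nearly balanced.

\begin{lemma}\label{lemma:balanced}
If $X,Y\subset\Omega$ and $|X|,|Y|\geq2^{-T}|\Omega|$, then $\big|\E_{x\in X,y\in Y}B_{x,y}\big|\leq e^{-k}$.
\end{lemma}

\begin{proof}
Let $t=2T$. Call $x,x'\in\Omega$ \emph{close} if they agree in at least $m/2$ positions of some block. Call a tuple $(x_1,\dots,x_t)$ \emph{good} if no two of its members are close. We claim that every good tuple satisfies
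\begin{equation}\label{eq:good}
0\leq\E_{y\in\Omega}\prod_{s=1}^tB_{x_s,y}\leq e^{-2kt}.
\end{equation}
Let $c_i$ be the number of indices $s$ with $S_i(x_s,y)=0$. The blocks of $y$ are independent, so the expectation in \eqref{eq:good} equals $\prod_i\E(-1)^{c_i}$. We have $\E c_i=tp$. If $x_s$ and $x_{s'}$ agree in $b<m/2$ positions of block $i$, then
$$\Prob\big(S_i(x_s,y)=S_i(x_{s'},y)=0\big)=\Big(1-\frac1q\Big)^b\Big(1-\frac2q\Big)^{m-b}\leq\Big(1-\frac1q\Big)^{2m-b}\leq p^{3/2}.$$
Thus $\E\binom{c_i}2\leq t^2p^{3/2}/2$. Every integer $c\geq0$ satisfies $1-2c\leq(-1)^c\leq1-2c+4\binom c2$. Since $2t\sqrt p\leq1$, it follows that
$$0\leq1-2tp\leq\E(-1)^{c_i}\leq1-2tp+2t^2p^{3/2}\leq1-tp.$$
Multiplying over $i$ and using $np\geq2k$ proves \eqref{eq:good}.

The fraction of $\Omega$ that is close to a given element is at most $n2^mq^{-m/2}\leq n2^{-m}$. Hence, if $x_1,\dots,x_t$ are independent uniform elements of $X$, then the tuple fails to be good with probability at most
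$$t^2\cdot2^T\cdot n2^{-m}\leq q^62^q2^{-8q}\leq e^{-q}\leq e^{-2kt}.$$
Here we used \eqref{eq:parameters} and $2kt\leq4T^2\leq q$. Let $\beta$ be the absolute value to be bounded. As $t$ is even, Jensen's inequality gives
$$\beta^t\leq2^T\,\E_{y\in\Omega}\big(\E_{x\in X}B_{x,y}\big)^t=2^T\,\E_{x_1,\dots,x_t\in X}\,\E_{y\in\Omega}\prod_{s=1}^tB_{x_s,y}\leq2^{T+1}e^{-2kt}.$$
Therefore $\beta\leq2e^{-2k}\leq e^{-k}$.
\end{proof}

Next, we approximate $B$ by a matrix of low rank.

\begin{lemma}\label{lemma:approx}
There is an integer matrix $L$ of rank at most $2^{O(k\log^2T)}$ that differs from $B$ in at most an $e^{-k}$ fraction of the entries.
\end{lemma}

\begin{proof}
For $I\subset[n]$, write $S_I=\sum_{i\in I}S_i$. Expanding the product $\prod_i(1-2\cdot\one[S_i=0])$, we get
$$B=\sum_{I\subset[n]}(-2)^{|I|}\,\one[S_I=0].$$
Let $b=24k$ and $a=\lceil30b\ln q\rceil$, and define, entry by entry,
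$$L=\sum_{|I|\leq b}(-2)^{|I|}\sum_{i=0}^a(-1)^i\binom{S_I}i.$$
If $S_I\leq a$, then the inner sum equals $\one[S_I=0]$. If $Z\leq b$, then all terms of the expansion of $B$ with $|I|>b$ vanish. So $L_{x,y}=B_{x,y}$ unless $Z>b$, or $S_I>a$ for some $I$ with $|I|\leq b$.

A binomial random variable of mean $\mu$ reaches a positive integer $v\geq e^2\mu$ with probability at most $\mu^v/v!\leq e^{-v}$. For uniformly random $x$ and $y$, the variable $Z$ is binomial with mean at most $3k$. If $|I|\leq b$, then $S_I$ is binomial with mean at most $4b\ln q$. There are at most $(n+1)^b\leq q^{6b}$ such sets $I$. Hence the fraction of entries with $L_{x,y}\neq B_{x,y}$ is at most
$$e^{-24k}+q^{6b}q^{-30b}\leq e^{-k}.$$

For a set $U$ of positions, let $E_U$ be the $0/1$ matrix recording whether $x$ and $y$ agree on all of $U$. Its rank is $q^{|U|}$. The matrix $\binom{S_I}i$ is a sum of matrices $E_U$ with $|U|=i$. So $L$ is a linear combination of the matrices $E_U$ with $|U|\leq a$, and
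$$\rank(L)\leq\sum_{i=0}^a\binom{nm}iq^i\leq(1+nmq)^a\leq q^{9a}.$$
As $q<32T^2$, this is at most $2^{O(k\log^2T)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Lemma \ref{lemma:approx} gives (i) and (ii), and Lemma \ref{lemma:balanced} gives (iii).
\end{proof}

Finally, we show that with a polynomially small fraction of exceptional entries, the question turns back into the log-rank conjecture. The proof rests on an argument of Gavinsky and Lovett \cite{GL} about sparse matrices, which is also used in \cite{ST}.

\begin{proposition}\label{prop:threshold}
The log-rank conjecture is equivalent to the following statement. Let $r\geq2$ and $0\leq\varepsilon\leq1/(16r^2)$. If a sign matrix $B$ differs from a real matrix $L$ of rank at most $r$ in at most an $\varepsilon$ fraction of the entries, then $B$ has a submatrix on a $2^{-\polylog(r)}$ fraction of the rows and columns whose average entry is at least $1-64\varepsilon$ in absolute value.
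\end{proposition}

\begin{proof}
The case $\varepsilon=0$ implies the conjecture by \cite{NW}. For the converse, let $R=L\circ L-J$ and $d=2r^2$. Then $\rank(R)\leq d$, and at most a $1/(8d)$ fraction of the entries of $R$ are nonzero.

Call a row or column of $R$ \emph{heavy} if more than a $1/(4d)$ fraction of its entries are nonzero. At most half of the rows and at most half of the columns are heavy. Among the other rows and columns, choose a maximal diagonal submatrix with nonzero diagonal. Its size is at most $d$. Discard all heavy rows and columns, all rows with a nonzero entry in a chosen column, and all columns with a nonzero entry in a chosen row. At least a quarter of the rows and a quarter of the columns remain, and by maximality $R$ vanishes on them.

The corresponding submatrix $L'$ of $L$ is therefore a sign matrix of rank at most $r$. It differs from $B$ in at most a $16\varepsilon$ fraction of its entries. Assuming the conjecture, $L'$ can be partitioned into $P\leq2^{\polylog(r)}$ constant submatrices. Those containing at least a $1/(2P)$ fraction of the entries of $L'$ cover at least half of $L'$. In one of them, $B$ differs from $L'$ in at most a $32\varepsilon$ fraction of the entries. This submatrix contains at least a $1/(8P)$ fraction of the rows and of the columns of $B$, as required.
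\end{proof}

\end{document}
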